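\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\kp}{k_\parallel}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{A controlled theory of the $2p_F$ spin density wave transition in a two dimensional spin liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin liquid with a Fermi surface may order magnetically at an incommensurate $2p_F$ wavevector. The existing theory of this transition assumes that it is second order and has no small parameter. We construct a controlled expansion, using $M$ copies of the spin liquid and a gauge field with dynamical exponent $2+\epsilon$. We find a stable critical point when $M$ exceeds a threshold, which we calculate. At this point the energy of a density wave is positive for every amplitude, so the transition is second order. The spin fluctuations change the $2p_F$ exponent of the spin liquid by up to a factor of two. They also shift the susceptibility, correlation length and NMR exponents by amounts of order $\sqrt{\epsilon/\ln(1/\epsilon)}$. Below the threshold there is no weakly coupled critical point.
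\end{abstract}
\maketitle

\section{Introduction}

Strongly correlated electrons in two dimensions may form a spin liquid in which neutral fermions fill a Fermi sea and interact through a $U(1)$ gauge field \cite{LNW}. The spin response of this state is singular at ``$2p_F$'' wavevectors, which join two Fermi points with parallel tangents. Magnetic order can therefore be expected to set in at one of them, ${\bf Q}$.

Altshuler, Ioffe, Larkin and Millis (AILM) \cite{AILM} assumed that this transition is second order. From a self-consistent one-loop approximation they obtained
\begin{equation}
\chi^{-1}\sim|\Omega|^{2/3-2\sigma}+|\kp|^{1-3\sigma}+\theta^2+r .
\label{ailm}
\end{equation}
Here $\kp$ is the distance from the $2p_F$ line, $\theta$ is the angle along it measured from ${\bf Q}$, and $r$ is the distance from the transition. The exponent $\sigma$, taken between $1/6$ and $1/3$, is that of the $2p_F$ vertex, $\Gamma\sim\omega^{-\sigma}$, in the noncritical spin liquid \cite{AIM}. They found that all further corrections are marginal and argued that these leave the exponents unchanged.

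The theory of the spin liquid has since advanced. The expansion in the inverse spin degeneracy $1/N$ was found to fail \cite{Lee,MS}. A controlled expansion, including a calculation of $\sigma$, was obtained by giving the gauge field a stiffness $|q|^{1+\epsilon}$ with small $\epsilon$ \cite{NW,MMLS}.

The transition has been studied mainly without a gauge field. In that case it was argued to be first order \cite{AIM2}, and the fermion self-energy was shown to remove the $2p_F$ peak \cite{SHM}. Critical points have been found with a flattened or flat Fermi surface \cite{HPP,Mandal24,DM} or with two pairs of hot spots \cite{SM}. With a gauge field, Jian and Zhu \cite{JZ} located the instability from the one-loop flow of a four-fermion coupling, but left the critical behavior open (see also Ref.~\cite{Mandal20}). We know of no controlled treatment of gauge and order parameter fluctuations together.

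Here we give one. We take ${\bf Q}$ to be incommensurate and to join a single pair of Fermi surface patches $j=\pm$. The Lagrangian is
\begin{align}
{\cal L}={}&\sum_{n=1}^M\Big[\sum_j\psi^\dagger_{nj}(\partial_\tau-ij\partial_x-\partial_y^2+ja_n)\psi_{nj}
+\frac{1}{2g^2}a_n|\partial_y|^{1+\epsilon}a_n\Big]\nonumber\\
&+\sum_{n=1}^M\big(\vec S\cdot\psi^\dagger_{n+}\vec\sigma\psi_{n-}+{\rm h.c.}\big)+MNr_0|\vec S|^2 .
\label{L}
\end{align}
It describes $M$ copies of the spin liquid which share one complex order parameter $\vec S$. Each copy has $N/2$ spin doublets and its own gauge field. The model of AILM is $M=1$, $N=2$, $\epsilon=1$. Like them, we suppose that the regular momentum dependence omitted from (\ref{L}) favors ${\bf Q}$ over distant wavevectors. To prevent pairing between different copies, we also let the curvatures of the two patches differ by a relative amount of order $\epsilon$ (Section III\,D).

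We take $\epsilon\to0$ at fixed $N$ and fixed $M/M_c$, where
\begin{equation}
M_c=\frac{48}{\pi^2N\epsilon^2L},\qquad L=\ln\frac1\epsilon,\qquad \rho=\sqrt{1-M_c/M}.
\label{Mc}
\end{equation}
For $M>M_c$ we find a second order transition with a curved Fermi surface. Its vertex, susceptibility and correlation length exponents are
\begin{equation}
\sigma_*=\frac{1+\rho}{2}\,\sigma,\qquad\gamma=1+2\eta,\qquad\nu=2+4\eta,\qquad
\eta=(1-\rho)\sqrt{\frac{\pi\epsilon}{32L(1+\rho)}} .
\label{main}
\end{equation}
These expressions hold to leading order in $1/L$; the equations from which they follow hold to all orders in $1/L$. The relations $\sigma_*=\sigma$ and $\gamma=1$ implied by (\ref{ailm}) are recovered only at $M=\infty$. Our derivation is a leading order renormalization group calculation, with higher orders estimated by power counting.

Section II determines the shape of the $2p_F$ singularity of the spin liquid. Section III treats the transition for $M>M_c$ and Section IV the case $M<M_c$. Section V summarizes the results and their limitations.

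\section{Gauge theory of the $2p_F$ cusp}

\subsection{Propagators}

We first recall some known results \cite{NW,MMLS}. At a momentum scale $p_x\sim E$ we absorb the quasiparticle weight $Z(E)$ into the unit of frequency. The fermion and gauge propagators are then
\begin{equation}
G_j=\frac1{i\omega-jp_x-p_y^2},\qquad
D(\Omega,q)=\frac{4\pi^2\alpha|q|}{q^2+\kappa|\Omega|},
\label{GD}
\end{equation}
where $q$ is the momentum along $y$ and
\begin{equation}
\alpha=\frac{Zg^2E^{-\epsilon/2}}{4\pi^2},\qquad\kappa=\pi N\alpha .
\label{alpha}
\end{equation}
The gauge field produces a momentum independent self-energy $-i\alpha\omega\ln(\Lambda/|\omega|)$, where $\Lambda$ is a cutoff. In the spin liquid $\alpha$ flows to $\epsilon/2$.

Let $\Pi$ be the polarizability per species at momentum ${\bf Q}+{\bf k}$. The patch theory is rotationally invariant \cite{MS}, so $\Pi$ depends on ${\bf k}$ only through $\kp=k_x+k_y^2/2$. At zero external frequency, with $p$ the relative momentum along $y$,
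\begin{equation}
K(\omega,p)\equiv-\int\frac{dp_x}{2\pi}G_+G_-=\frac{-i\sgn\omega}{2(p^2+m^2)},\qquad m=\sqrt{\kp/2-i\omega},
\label{K}
\end{equation}
where $\re m>0$. An external frequency $\Omega$ only removes the interval $|\omega|<|\Omega|/2$. The free bubble is therefore
\begin{equation}
\Pi_0=c\,\im\int_{|\Omega|/2}^\Lambda\frac{d\omega}{\sqrt{\kp-2i\omega}}
={\rm const}-c\,\re\sqrt{\kp+i|\Omega|},\qquad c=\frac1{2\sqrt2\,\pi}.
\label{Pi0}
\end{equation}

For $\Omega=0$ and $\kp<0$ this is flat, so the existence of a peak at $2p_F$ is decided by the interactions. We write the static singular part as
\begin{equation}
\Pi_{\rm sing}=-c|\kp|^\zeta\times\begin{cases}1,&\kp>0,\\ A,&\kp<0.\end{cases}
\label{cusp}
\end{equation}
There is a peak if $A>0$. We now calculate $A$ to first order, for arbitrary $\kappa$.

\subsection{Self-energy insertion}

Replace $\omega$ in the integrand of (\ref{Pi0}) by $\omega+h\omega^{1+y}$. To first order in $h$, $\delta\Pi=hc\,\re\int_0^\Lambda d\omega\,\omega^{1+y}(\kp-2i\omega)^{-3/2}$. This is an Euler integral, with singular part
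\begin{equation}
\delta\Pi=\frac{hc}{2^{2+y}}B\big(2+y,-\tfrac12-y\big)|\kp|^{1/2+y}\times
\begin{cases}-\cos(\pi y/2),&\kp>0,\\ \sin(\pi y/2),&\kp<0.\end{cases}
\label{mellin}
\end{equation}
Note that $B(2,-\frac12)=-4$. A constant rescaling of frequency ($y=0$) does not contribute to $A$. The logarithmic self-energy is obtained by applying $-\alpha\,\partial_y$ at $y=0$, $h=1$. It gives
\begin{equation}
\delta\zeta=\alpha,\qquad\delta A=-\frac\pi2\alpha .
\label{selfA}
\end{equation}
The negative sign of $\delta A$ is the effect found in Ref.~\cite{SHM}.

\subsection{Vertex correction}

The two patches couple to the gauge field with opposite signs, so the exchange diagram is
\begin{equation}
\delta\Pi_v=\int\frac{d\omega\,d\omega'\,dp\,dp'}{(2\pi)^4}K(\omega,p)D(\omega-\omega',p-p')K(\omega',p').
\end{equation}
We restrict to $\omega>\omega'$ and double the result. Put $w=m+m'$ and $u=(\omega-\omega')/w^2=i(m-m')/w$. The momentum integrals are
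\begin{align}
\int\frac{dp}{2\pi}\frac1{(p^2+m^2)[(p-q)^2+m'^2]}&=\frac{w}{2mm'(w^2+q^2)},\nonumber\\
\int\frac{|q|\,dq}{(q^2+w^2)[q^2+\kappa(\omega-\omega')]}&=\frac{f(u)}{w^2},\qquad f(u)=\frac{\ln\kappa u}{\kappa u-1}.
\end{align}
The function $f$ is analytic off the negative real axis. Using $d\omega=2im\,dm$ and $dm\wedge dm'=(i/2)w\,dw\wedge du$, we find
\begin{equation}
\delta\Pi_v=\frac{i\alpha}{4\pi}\int_{\omega>\omega'}\sgn(\omega\omega')\,f(u)\,dw\wedge du .
\end{equation}

Since $f\,dw\wedge du=d(wf\,du)$, Stokes' theorem reduces this to the boundaries of the three regions in which $\omega$ and $\omega'$ have fixed signs. The diagonal has $u=0$ and gives nothing. Small arcs around $\omega=\omega'=0$ vanish as $\omega\ln\omega$.

Let $m_\pm$ be the values of $m$ at $\omega=\pm0$. The edges at the cutoff give a constant, a finite multiple of $m_++m_-$, and terms which vanish as $\Lambda\to\infty$. The term in $m_++m_-$ is zero for $\kp<0$, and for $\kp>0$ it only corrects $c$.

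On the edges $\omega'=\pm0$ we have $w=2m_\pm/(1+iu)$, and the edges $\omega=\pm0$ give the complex conjugate contribution. Thus
\begin{equation}
\delta\Pi_v=\frac\alpha\pi\,\re\sum_\pm m_\pm\int_{C_\pm}\frac{f(u)\,du}{u-i},
\label{edges}
\end{equation}
where $C_\pm$ is the path $u=i(m-m_\pm)/(m+m_\pm)$ for $0<\omega<\Lambda$. We set $p_0=\sqrt{|\kp|/2}$.

For $\kp>0$ we have $m_\pm=p_0$. Both paths run from $0$ to within a distance of order $\sqrt{\kp/\Lambda}$ of $i$. Hence $\delta\Pi_v=-2\alpha Jc\sqrt{\kp}\ln(\Lambda/\kp)$, with
\begin{equation}
J(\kappa)=\re f(i)=\frac{\pi\kappa/2-\ln\kappa}{1+\kappa^2}.
\label{J}
\end{equation}
This identifies $\sigma=\alpha J$, the exponent studied in Ref.~\cite{MMLS}.

For $\kp<0$ we have $m_\pm=\mp ip_0$. The path $C_+$ runs from $0$ to $i-\delta$ inside the unit circle, with $\delta\simeq2p_0e^{i\pi/4}/\sqrt\Lambda$. The path $C_-$ runs from $+\infty$ to $i+\delta$ in the first quadrant. Their difference is a principal value integral from $0$ through $i$ to $+\infty$. Moving it to the real axis gives
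\begin{equation}
\int_{C_+}-\int_{C_-}=\int_0^\infty\frac{f(u)\,du}{u-i}-i\pi f(i).
\end{equation}
Therefore $\delta\Pi_v=(\alpha p_0/\pi)(I-\pi J)$, where
\begin{equation}
I=\int_0^\infty\frac{f(u)\,du}{1+u^2}=\frac{\kappa(3\pi^2/4+\ln^2\kappa)-\pi\ln\kappa}{2(1+\kappa^2)}.
\end{equation}
Here we used $\int_0^\infty dx\,\ln x/[(x-1)(x+b)]=(\pi^2+\ln^2b)/[2(1+b)]$ at $b=i\kappa$. Since $c\sqrt{|\kp|}=p_0/2\pi$, the vertex correction contributes
\begin{equation}
\delta\zeta=-2\alpha J,\qquad\delta A=\alpha\Phi(\kappa),\qquad
\Phi(\kappa)=\frac{\kappa(\pi^2/4-\ln^2\kappa)-\pi\ln\kappa}{1+\kappa^2}.
\label{Phi}
\end{equation}

In the spin liquid, then, $A=\alpha(\Phi-\pi/2)$ with $\kappa=\pi N\epsilon/2$. This holds for small $\epsilon$ at any fixed $N\epsilon$. The derivative of $(1+\kappa^2)(\Phi-\pi/2)$ is at most $\pi^2/4+1-2\pi<0$, so $A$ changes sign only once, at $\kappa\simeq0.82$. The susceptibility has a peak at $2p_F$ only for smaller $\kappa$.

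The condition $\sigma>1/6$ of AILM amounts to $\zeta<1/2$. In the present expansion this means $2J>1$, or $\kappa<1.94$. An enhanced exponent is thus not sufficient for a peak.

\section{Weak spin fluctuations, $M>M_c$}

From now on $N$ is fixed, so that $\kappa\sim\epsilon$, $J\simeq L$ and $\Phi\simeq\pi L$. We first calculate the effect of critical spin fluctuations on the fermions and close the equations. We then examine the stability of the solution, the omitted diagrams and the energy of the ordered state. Finally we turn to observables.

\subsection{Self-energy due to spin fluctuations}

At the transition the propagator of each component of $\vec S$ is
\begin{equation}
\chi^{-1}=MNc\left[\re\sqrt{\kp+i|\Omega|}+A\sqrt{|\kp|}\,\Theta(-\kp)\right].
\label{chi}
\end{equation}
Corrections to the free bubble matter only where the first term is small. This happens for $\kp<0$ and $|\Omega|\ll|\kp|$, which is why their static value suffices. In that region
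\begin{equation}
\chi=\frac{2\sqrt{|\kp|}}{MNc\,(|\Omega|+2A|\kp|)} .
\label{slow}
\end{equation}
These modes are slow: their typical frequency is $A|\kp|$.

After integration over $k_y$, the one-loop self-energy of a fermion with band energy $\xi$ is
\begin{equation}
\Sigma_S=-\frac3{\sqrt2}\int\frac{d\Omega\,d\kp}{(2\pi)^2}\frac{\chi(\Omega,\kp)}{\sqrt{\kp-\xi-i(\omega-\Omega)}} .
\label{Sigfull}
\end{equation}
We absorb $\Sigma_S(0,0)$ in the chemical potential. For $-\kp\gg|\omega|,|\xi|,|\Omega|$ the inverse square root equals $i\sgn(\omega-\Omega)/\sqrt{|\kp|}$. For $\omega>0$ this gives
\begin{equation}
\Sigma_S=-\frac{6i}{\pi MN}\int_0^\omega d\Omega\int_0^\Lambda\frac{dk}{\Omega+2Ak}
\simeq-i\lambda\omega\ln\frac{A\Lambda}{\omega},\qquad\lambda=\frac3{\pi MNA}.
\label{Sig}
\end{equation}

The factor $1/A$ comes from $k\gtrsim\omega/A$. The next term in the expansion of the square root has an extra factor $1/k$, which removes this enhancement. In the remaining regions the frequency integral of (\ref{chi}) produces at most $\ln A$. For $\omega\sim\xi\sim E$ the remainder, including all dependence on $\xi$, is therefore $E/MN$ times logarithms. It is smaller than (\ref{Sig}) by a factor $A$, up to logarithms.

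The spin fluctuations give no one-loop correction to their own vertex, because each exchange reverses the patch index \cite{AIM2}. Their logarithmic correction to the gauge vertex is tied by gauge invariance to $\partial\Sigma_S/\partial\xi$ and is negligible.

\subsection{Self-consistent equations}

The total self-energy now gives $d\ln Z/d\ell=-(\alpha+\lambda)$, where $\ell=\ln(\Lambda/E)$. In (\ref{selfA}) we must likewise replace $\alpha$ by $\alpha+\lambda$. The nonanalytic gauge stiffness is not renormalized. Equations (\ref{alpha}), (\ref{Phi}) and (\ref{Sig}) then form a closed set:
\begin{align}
\frac{d\alpha}{d\ell}&=\alpha\Big(\frac\epsilon2-\alpha-\lambda\Big),\label{RG}\\
A&=\alpha\Phi(\pi N\alpha)-\frac\pi2(\alpha+\lambda),\qquad\lambda A=\frac3{\pi MN}.\label{closure}
\end{align}
The two relations in (\ref{closure}) refer to scales which differ by a factor $A$. The couplings change across this interval by a relative amount of order $\epsilon L$, which we neglect.

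At a fixed point with $\alpha>0$ we have $\alpha+\lambda=\epsilon/2$. The dynamical exponent, defined by $\omega\sim\kp^z$, thus keeps its spin liquid value $z=1+\epsilon/2$. The fixed point condition is
\begin{equation}
\Big(\frac\epsilon2-\alpha\Big)\Big[\alpha\Phi(\pi N\alpha)-\frac{\pi\epsilon}4\Big]=\frac3{\pi MN}.
\label{fp}
\end{equation}
The maximum of the left side over $0<\alpha<\epsilon/2$ defines $M_c$.

To leading order in $1/L$ we have $A=\pi L\alpha$, and (\ref{RG}) becomes
\begin{equation}
\frac{d\alpha}{d\ell}=\frac{\epsilon^2}{16}\Big(1-\frac{M_c}M\Big)-\Big(\alpha-\frac\epsilon4\Big)^2,
\label{flow}
\end{equation}
with $M_c$ given by (\ref{Mc}). For $M>M_c$ the attractive fixed point is
\begin{equation}
\alpha_*=\frac\epsilon4(1+\rho),\qquad\lambda_*=\frac\epsilon4(1-\rho),\qquad A_*=\pi L\alpha_*>0 .
\label{star}
\end{equation}
Deviations from it decay as $E^{\epsilon\rho/2}$. Its basin, $\alpha>\epsilon(1-\rho)/4$, contains the spin liquid value $\epsilon/2$. The exponents of the vertex and of the cusp are
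\begin{equation}
\sigma_*=\alpha_*J(\pi N\alpha_*),\qquad\zeta=\frac{1+\epsilon}2-2\sigma_* .
\label{zeta}
\end{equation}
Since $\sigma\simeq\epsilon L/2$, this gives the first result in (\ref{main}).

The two self-energies scale with the same power of frequency, as AILM observed. The exponent of the vertex, however, is proportional to the fraction of the self-energy supplied by the gauge field. At the transition this fraction is $(1+\rho)/2$.

\subsection{Stability and the correlation length exponent}

Equation (\ref{flow}) covers perturbations which vary slowly with scale. To treat the others, let $\delta A=\delta_0|\kp|^y$ with $|y|\gg\epsilon$. A solution with $\re y<0$ is a relevant perturbation. The most singular local perturbation is the mass $r$, which has $y=-1/2$, so it is enough to examine the strip $-3/4\le\re y\le0$.

We insert $\delta A$ in the integral (\ref{Sig}) and use
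\[
\int_0^\infty\frac{k^{1+y}\,dk}{(\Omega+2Ak)^2}=(2A)^{-2-y}\Omega^y\,\Gamma(2+y)\Gamma(-y).
\]
The frequency in the fermion propagator then changes by $h\omega^{1+y}$, with
\begin{equation}
h=\frac\lambda A\,\frac{\pi(2A)^{-y}}{\sin\pi y}\,\delta_0 .
\end{equation}
By (\ref{mellin}) this in turn changes $A$. The accompanying change of $\alpha$ has an effect of relative order $\epsilon/|y|$. The perturbation reproduces itself if
\begin{equation}
1=-\frac{\pi\lambda}{8A}\,(4A)^{-y}\,\frac{B(2+y,-\frac12-y)}{\cos(\pi y/2)} .
\label{eigen}
\end{equation}

In the strip $|(4A)^{-y}|\le1$, and $\lambda_*/A_*\le1/\pi L$ is small. The last factor is bounded except near its simple pole at $y=-1/2$. There is consequently exactly one root, and it lies close to that pole:
\begin{equation}
-y=\frac1\nu=\frac12-\eta,\qquad\eta=\frac{\pi\lambda_*}{\sqrt{8A_*}} .
\label{eta}
\end{equation}
The fixed point thus has a single relevant direction. Up to logarithms, $\eta$ is of order $\sqrt\epsilon$, and we have dropped terms of order $\epsilon$ in $1/\nu$. With (\ref{star}) and $\gamma=\zeta\nu$ we obtain the remaining results in (\ref{main}).

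The value of $\eta$ can be checked directly. Adding $MNr$ to $\chi^{-1}$ changes the fermion frequency by $\delta\omega=-4\pi^2\lambda r\sqrt{\omega/A}$. The resulting change in the bubble at $\kp=0$ is
\begin{equation}
\delta\Pi=c\,\re\int_E^\Lambda d\omega\,\frac{\delta\omega}{(-2i\omega)^{3/2}}=\eta\,r\ln\frac\Lambda E .
\end{equation}
The effective mass is therefore $r(E/\Lambda)^\eta$. Equating it to $E^{1/2}$ reproduces (\ref{eta}).

\subsection{Higher order corrections}

Each additional gauge line costs a factor $\alpha$, up to logarithms. It joins fermions of the same copy, so it brings no factor of $M$.

Spin fluctuation lines need more care, because $A$ is small. We use the counting method of Lee \cite{Lee}. A closed diagram with $n_B$ such lines and $n_F$ fermion loops is nominally of order $(MN)^{n_F-n_B}$. It is enhanced in the region where its $n_B+1$ frequencies are of order $A$ in units of $|\kp|$. There each $\chi$ is of order $\lambda$. Each of the $2n_B$ fermion propagators reaches $1/A$ within a distance $A$ of the manifold on which all of them lie on the Fermi surface.

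A slow fluctuation fixes the two Fermi points which it joins, up to a twofold choice, and can be drawn as a double line. The dimension $d$ of the manifold is the number of closed single lines, and Euler's formula gives $d\le n_B-n_F+2$. The region therefore contributes
\begin{equation}
(MN)^{n_F}\lambda^{n_B}A^{n_B+1}A^{-2n_B}A^{2n_B+2-d}\lesssim A\,\lambda^{n_B-n_F}.
\end{equation}
Each further order in $1/M$ thus costs at least a factor $\lambda=O(\epsilon)$. By this estimate the relative corrections to (\ref{RG}) and (\ref{closure}) vanish as a power of $\epsilon$. The larger quantity $\lambda/\sqrt A$ appears in (\ref{eta}) because the mass is not scale invariant: it acts on modes at the scale $E/A$ and is measured at the scale $E$.

The Cooper channel must be considered separately, since a singular interaction produces squared logarithms there \cite{MMSS,YLZ}. A Fierz transformation shows that spin fluctuation exchange between opposite patches is $\chi P_c(2-P_s)$, where $P_s$ interchanges the spins and $P_c$ the doublet and copy labels. For $M=1$, $N=2$ it is repulsive. Otherwise there is an attraction of strength at most $3\chi$.

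This is the reason for taking patch curvatures $1\pm t$, with $t=\epsilon$. The pair propagator then has the form (\ref{K}) with $p^2$ replaced by $tp^2$. On the Fermi surface, $3\chi$ has the form of $D$ with $\alpha\to\lambda$ and $\kappa\to1/A$. After rescaling $p$, the calculation leading to (\ref{J}) shows that the pair vertex has only a single logarithm, with coefficient $\lambda J(t/A)\ll1$. The pair susceptibility therefore stays finite. In the preceding calculations $t$ leaves (\ref{K}) unchanged, with $\kp=k_x+(1-t^2)k_y^2/2$. It changes $\kappa$ and $\lambda$ by relative amounts of order $t$ at most.

\subsection{Order of the transition}

A stable fixed point can still be preempted by a jump to an ordered state. We therefore calculate the energy $V$ per species of the state $\vec S=\Delta\hat z\,e^{i\kp x}$, for any ratio $\Delta/\kp$.

For each $p_y=p$ the fermions form a one dimensional system with gap $\Delta$ and chemical potential $\mu=-\kp/2-p^2$. Define
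\begin{equation}
R(\mu)=\sqrt{\mu^2-\Delta^2},\qquad X=\mu-R,\qquad Y=\ln\frac{\mu+R}{2\Lambda},
\end{equation}
with $R\to\mu$ at infinity. Let $\vartheta=\im Y(\mu+i0)$. It equals $0$ for $\mu>\Delta$, $\arccos(\mu/\Delta)$ for $|\mu|<\Delta$, and $\pi$ for $\mu<-\Delta$.

After integration over $p_x$, the diagonal Green function is changed by $\delta{\cal G}=\frac i2\sgn\omega\,X'(\mu+i\omega)$, and the off-diagonal one is $-\frac i2\sgn\omega\,\Delta/R(\mu+i\omega)$. Their frequency integrals are
\begin{equation}
\delta n=-\frac{\re X}{2\pi},\qquad F=\frac{\Delta\,\re Y}{2\pi}.
\end{equation}
Since $\re Y$ is the average of $\ln(|\mu-\Delta\cos\varphi|/\Lambda)$ over $\varphi$, the free fermion energy obeys
\begin{equation}
\frac{\partial V_0}{\partial\Delta^2}=r_0+\int\frac{dp}{2\pi}\frac F\Delta
=r+c\int_0^\pi\frac{d\varphi}\pi\,\re\sqrt{\kp+2\Delta\cos\varphi}.
\end{equation}
At $r=0$, $V_0$ is positive for $\kp>-2\Delta$ but vanishes identically for $\kp\le-2\Delta$. In this second range the fluctuations decide the order of the transition, and we now restrict attention to it.

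We keep terms of order $\epsilon L$. Insertions of the $\Delta=0$ self-energies contribute only at order $\epsilon$, because the large constants under their logarithms merely rescale $V_0=0$.

{\it Gauge field.} As $\kappa\to0$, Eq.~(\ref{GD}) gives $-\kappa\,\partial_\kappa D\to4\pi^2\alpha\,\delta(q)$ at every frequency. The coefficient of $\ln(1/\kappa)$ is therefore the exchange energy of an instantaneous interaction which conserves $p$:
\begin{equation}
V_a=\alpha L\int dp\,(\delta n^2-F^2).
\end{equation}
The change in the screening of the gauge field is smaller by a power of $\kappa$.

For $\kp\le-2\Delta$, both $X$ and $Y$ are analytic in the upper half of the $p$ plane. Closing the contour there shows that $\int X^2dp=0$ and that $\int Y^2dp$ depends only on the cutoff. We may therefore replace $(\re X)^2$ by $(\im X)^2=\Delta^2\sin^2\vartheta$, and $(\re Y)^2$ by $\vartheta^2$. Apart from a shift of $r_0$,
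\begin{equation}
V_a=\frac{\alpha L\Delta^2}{4\pi^2}\int dp\,(\pi^2-\vartheta^2+\sin^2\vartheta).
\label{Va}
\end{equation}
As $\Delta\to0$ this becomes $\pi\alpha L\,c\sqrt{|\kp|}\,\Delta^2$, which independently confirms the small $\kappa$ limit of (\ref{Phi}).

{\it Spin fluctuations.} These contribute $(3/MN)\int d\Omega\,d^2k\,(2\pi)^{-3}\ln\chi^{-1}$, with $\chi$ evaluated in the ordered state. As in (\ref{Sig}), the factor $1/A$ comes from modes with $k_y=q$ and $q^2\gg|\kp|$, which join a Fermi point at $p\sim p_0$ to a distant one. Their distance from the $2p_F$ line is $-q^2/2$, and $d^2k=2|q|\,dq\,dp$. The distant fermion is unaffected by $\Delta$. For $|\Omega|\ll|q|p_0$ the change in the bubble is therefore
\begin{equation}
\delta\Pi=-\sum_\pm\int\frac{d\omega\,dp'}{(2\pi)^2}\frac{\delta{\cal G}(\omega,p')}{2q(p'-p)+i0\sgn(\omega\pm\Omega)} .
\end{equation}
The two terms come from the two patches. The delta function part is $\im X(\mu+i|\Omega|)/4\pi|q|$. The principal part is a Hilbert transform of $\re X$, which analyticity in $p$ turns into $-\sgn(pq)\Delta\sin\vartheta/4\pi|q|$. Hence
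\begin{equation}
\chi^{-1}=\frac{MN}{4\pi|q|}\Big[Aq^2+\im R(\mu+i|\Omega|)+\sgn(pq)\,\Delta\sin\vartheta\Big].
\end{equation}
This is positive, because $\im R$ increases from $\Delta\sin\vartheta$ as $|\Omega|$ grows.

The term of $\ln\chi^{-1}$ linear in $\delta\Pi$ is the self-energy insertion already discussed. Among the other terms, a large logarithm arises only from the square of the static part, in the range $|\kp|<|\Omega|<|\kp|/A$:
\begin{equation}
V_S=-\frac3{2MN}\int\frac{2|q|\,dq\,dp\,d\Omega}{(2\pi)^3}\frac{\Delta^2\sin^2\vartheta}{(Aq^2+|\Omega|)^2}
=-\frac{\lambda L\Delta^2}{4\pi^2}\int dp\,\sin^2\vartheta .
\label{VS}
\end{equation}

This term favors a first order transition. Adding (\ref{Va}), however, we find
\begin{equation}
V=\frac{L\Delta^2}{4\pi^2}\int dp\,\Big[\alpha_*(\pi^2-\vartheta^2)+(\alpha_*-\lambda_*)\sin^2\vartheta\Big]
\ \ge\ \frac38\,\alpha_*L\,p_0\Delta^2 .
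\label{V}
\end{equation}
The inequality follows because $\alpha_*-\lambda_*=\epsilon\rho/2>0$ and $\vartheta<\pi/2$ for $|p|<p_0$. The omitted terms are smaller by a factor of order $\ln L/L$.

Thus at $r=0$ the energy is positive for all $\kp$ and all $\Delta\ne0$. By scaling, the minimum which appears for $r<0$ tends to $\Delta=0$ as $r\to0$. The transition is second order throughout $M>M_c$.

The same holds for spiral polarizations. The matrix $\vec S\cdot\vec\sigma$ then has two singular values, and $V_0$ and $V_a$ are averages over them. In (\ref{VS}) the static shift from each patch becomes a $3\times3$ matrix with eigenvalues $v_1$, $v_2$ and $(v_1+v_2)/2$, where $v_{1,2}$ are the two collinear shifts. The sum of their squares is at most $\frac32(v_1^2+v_2^2)$. So $V$ is at least the average of two collinear energies.

\subsection{Susceptibility and relaxation rates}

The lattice adds to $\chi^{-1}$ a term $b\theta^2$, with $\theta\propto k_y$ and $b>0$. This term is irrelevant at the fixed point, but it limits the critical region to $|\theta|\lesssim E^{1/2\nu}$. The interactions at scale $E$ connect only angles within about $(E/A)^{1/2}$ of each other, a much smaller range as $E\to0$. Each part of the $2p_F$ line is therefore described by the preceding theory with a local mass $r+b\theta^2$:
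\begin{equation}
\chi=E^{-\zeta}\,{\cal X}\Big(\frac\Omega{E^z},\frac T{E^z},\frac\kp E,\frac{r+b\theta^2}{E^{1/\nu}}\Big).
\label{scaling}
\end{equation}
We have made the usual assumption that temperature scales as frequency.

At the critical point, Eq.~(\ref{scaling}) gives $\chi^{-1}\sim|\theta|^{2\gamma}$ along the $2p_F$ line, in place of the $\theta^2$ of (\ref{ailm}). The argument of AILM for $\theta^2$ excludes exponents smaller than two, whereas here $2\gamma>2$. The singular displacement of the Fermi surface is of order $|\theta|^{2\nu}$, so its curvature remains finite.

The gap in the ordered phase is $\Gamma\langle S\rangle$ and scales as $E$. Hence $\langle S\rangle\sim|r|^\beta$, with $\beta=\nu(1+z\sigma_*)\simeq2+4\eta$.

The NMR rate $1/T_1T$ is the integral of $\chi''/\Omega$ over $\kp$ and $\theta$. By (\ref{slow}), the $\kp$ integral converges and falls off at large angles roughly as $\theta^{-2}$. The scaling region therefore dominates, and
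\begin{equation}
\frac1{T_1T}\sim T^{-x},\qquad x=1+\frac1z\Big(\zeta-1-\frac1{2\nu}\Big)\simeq\frac14+\frac\eta2 .
\end{equation}
The singular part of $T_2^{-2}\propto\int d\kp\,d\theta\,\chi^2$ varies as $T^{(1-2\zeta+1/2\nu)/z}$. This exponent is close to $1/4$, so $1/T_2$ stays finite. If one sets $z=3/2$ and $\zeta=1/\nu=1-3\sigma$, both formulas reduce to those of AILM.

\section{Strong spin fluctuations, $M<M_c$}

At $M=M_c$ the two fixed points of (\ref{flow}) merge. Slightly below $M_c$ the flow lingers near $\alpha=\epsilon/4$, as is usual after such a merger \cite{KLSS}. Integrating (\ref{flow}) shows that the exponents (\ref{main}) with $\rho=0$ then hold approximately down to
\begin{equation}
E_*\sim\Lambda\exp\Big(-\frac{4\pi}{\epsilon\sqrt{M_c/M-1}}\Big).
\end{equation}
This merger involves two fixed points on the critical surface and leaves the spin liquid intact. It differs from the one proposed in Ref.~\cite{JZ}, in which the liquid itself disappears.

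Below $E_*$ the gauge coupling continues to fall. Eliminating $\lambda$ from (\ref{closure}) gives
\begin{equation}
A=\alpha\Big(\Phi-\frac\pi2\Big)-\frac3{2MNA}.
\label{quad}
\end{equation}
This has no positive solution once $\alpha(\Phi-\pi/2)<\sqrt{6/MN}$. At that point $\lambda\sim(MN)^{-1/2}$ is still small, so the loss of self-consistency occurs within the range of the expansion. The gauge attraction can no longer maintain the peak against the self-energy.

There is therefore no weakly coupled $2p_F$ critical point for $M<M_c$. This includes the Fermi liquid, $\alpha=0$, in agreement with Ref.~\cite{SHM}. It also includes $\epsilon=0$ at any finite $M$. We have not determined whether the transition then becomes first order, moves away from $2p_F$, or is governed by a strongly coupled fixed point.

\section{Conclusion}

We have obtained the critical behavior of the $2p_F$ spin density wave transition of a spin liquid in a controlled limit. The central quantity is the amplitude $A$ of the cusp on the inner side of the $2p_F$ line. The gauge field generates this amplitude, and the strength of the spin fluctuations is inversely proportional to it. The spin fluctuations in turn weaken the gauge coupling. These effects balance only for $M>M_c$. The resulting exponents are listed in the Table.

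\begin{table}[h]
\caption{Critical behavior for small $\epsilon$, with $\rho$ and $\eta$ given by (\ref{Mc}) and (\ref{main}). In the last four rows, terms of order $\epsilon$ (times logarithms) in the exponents are omitted.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & No feedback ($M=\infty$) & $M_c<M<\infty$\\ \hline
Vertex exponent & $\epsilon L/2$ & $\epsilon L(1+\rho)/4$\\
$\chi^{-1}$ at ${\bf Q}$ & $r$ & $r^{1+2\eta}$\\
$\chi^{-1}$ along the $2p_F$ line & $\theta^2$ & $|\theta|^{2+4\eta}$\\
Correlation length & $r^{-2}$ & $r^{-2-4\eta}$\\
$1/T_1T$ & $T^{-1/4}$ & $T^{-1/4-\eta/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

The calculation has two limitations. First, the order of the transition was established by comparing states with a single wavevector; we have not examined arbitrary textures. Second, the physical point $M=1$, $N=2$, $\epsilon=1$ lies outside the controlled range, as does the regime $\sigma>1/3$ left open by AILM.

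Taken literally at the physical point, our equations have no solution. Indeed, Eq.~(\ref{fp}) requires $\kappa\Phi>\pi^2N\epsilon/4$, while $\kappa\Phi\le\pi^2/4+\pi/e<\pi^2/2$. This suggests that a continuous transition exactly at $2p_F$ may be absent in a single spin-$1/2$ liquid, but it does not establish this.

Where the transition does occur, its exponents cannot be inferred from the value of $\sigma$ in the adjacent spin liquid. The vertex exponent changes at the critical point, and the correlation length has an independent exponent of its own.

\end{document}
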